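\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\mA}{\mathbb A}
\newcommand{\mC}{\mathbb C}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Mukai manifolds and affine space]{Mukai manifolds of dimension at least five as compactifications of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}
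\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$. One calls $X$ a \emph{compactification of $\mC^n$} if it has a closed subvariety $D$ such that $X\setminus D$ is biholomorphic to $\mC^n$. Problem 27 in Hirzebruch's list \cite{Hi} asks for the compactifications with second Betti number one. Such an $X$ is a Fano manifold with $\Pic X=\mZ H$, where $H$ is ample, and the problem is usually divided according to the index, the integer $i$ such that $-K_X=iH$.

We need two definitions. If $i=n-2$, then $X$ is called a \emph{Mukai manifold}, and its \emph{genus} $g$ is given by $H^n=2g-2$. A \emph{homology cell} is a smooth variety with the integral homology of a point.

Our question is which Mukai manifolds of dimension $n\geq5$ are compactifications of $\mC^n$.

\medskip

Let us recall what is known. If $i\geq n$, then $X$ is a projective space or a quadric, and both are compactifications. For $n=3$ the classification is complete, through work of Furushima, Peternell, Prokhorov, Schneider and others, see \cite{Fu}. Fourfolds of index three were treated by Prokhorov \cite{Pr}. Prokhorov and Zaidenberg asked the question for Mukai fourfolds, and proved that all those of genus $10$ are compactifications \cite{PZ}. In higher dimension, Fu and Montero \cite{FM} classified the Mukai manifolds which compactify the group $\mC^n$ equivariantly. Their list consists of homogeneous spaces and of special linear sections of the spinor tenfold of dimension at least $7$. We make no assumption of equivariance, and we prove the following.

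\begin{theorem}\label{thm:main}
Let $X$ be a Mukai manifold of dimension $n\geq5$ and genus $g$.
\begin{enumerate}
\item If $g\leq6$, then $X\setminus D$ is not a homology cell for any $D\in|H|$, and $X$ is not a compactification of $\mC^n$.
\item If $g\geq7$ and $(n,g)\neq(5,7)$, then $X$ has a Zariski open subset isomorphic to $\mA^n$.
\item The conclusion of {\rm(1)} holds for a general fivefold of genus $7$, while the conclusion of {\rm(2)} holds for some fivefolds of genus $7$.
\end{enumerate}
Thus a family of Mukai manifolds of dimension $n\geq 5$ contains a compactification of $\mC^n$ if and only if it is one of the thirteen families with $g\geq7$.
\end{theorem}

In the exceptional family we can be more precise. Let $\Sigma\subset\mP^{15}$ be the spinor tenfold and $\Sigma^\vee$ its dual variety. A fivefold $X$ of genus $7$ is cut out on $\Sigma$ by a $5$-dimensional space $K$ of linear forms, and a hyperplane section $D$ of $X$ by a $6$-dimensional space $K'\supset K$. The scheme $\mP(K')\cap\Sigma^\vee$ is finite of length $12$.

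\begin{theorem}\label{thm:five}
With this notation, $X\setminus D$ is a homology cell if and only if $\mP(K')\cap\Sigma^\vee$ is supported at one point. In this case $\Sing D$ is a nonempty linear space, and if it has positive dimension, then $X\setminus D\simeq\mA^5$.
\end{theorem}

The two theorems determine all Mukai manifolds of dimension $n\geq 5$ in which some $X\setminus D$ is a homology cell. For $\mC^n$ itself they settle the question for every family, and for every member of all families but one. What we do not decide is whether the homology cell of Theorem \ref{thm:five} is $\mC^5$ when $D$ has exactly one singular point.

Notice that a general fivefold of genus $7$ has therefore no paving by affine spaces, although its integral Chow motive is a sum of Lefschetz motives \cite{Ku}.

\medskip

The proofs rest on three arguments. To exclude small genus, we bound the cohomology of $D$ by that of a hyperplane section of $D$. To find affine spaces, we intersect $X$ with a suitable open Schubert cell of a homogeneous space and eliminate variables. To treat the general fivefold of genus $7$, we show that the finite linear sections of $\Sigma^\vee$ form a versal family.

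The last statement plays here the role of Mather's transversality theorem for general projections \cite{Ma}. The study of a linear section of $\Sigma$ through the dual section of $\Sigma^\vee$ goes back to Mukai \cite{Mu2}, and was developed by Kuznetsov \cite{Ku}.

\section{Recollections}

Cohomology has rational coefficients unless we say otherwise. A variety is \emph{$\mQ$-acyclic} if it has the rational homology of a point.

Mukai manifolds are classified in \cite{Mu1} and \cite{Me}; see also \cite{BKM}. For $n\geq5$ the system $|H|$ has no base points, one has $2\leq g\leq10$, and $X$ is as follows.

\begin{center}
\begin{tabular}{|c|l|}
\hline
$g$ & $X$\\
\hline
$2$ & a double cover of $\mP^n$ branched along a sextic\\
$3$ & a quartic, or a double cover of a quadric branched along a quartic section\\
$4$ & a complete intersection of a quadric and a cubic\\
$5$ & a complete intersection of three quadrics\\
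$6$ & a Gushel--Mukai manifold, $n\leq 6$ (see Section \ref{sec:six})\\
$7$ & a transversal linear section of the spinor tenfold $\Sigma$\\
$8$ & a transversal linear section of the eightfold $\Gr(2,6)$\\
$9$ & a transversal linear section of the sixfold $\LG(3,6)$\\
$10$ & the adjoint variety of $G_2$, a homogeneous fivefold\\
\hline
\end{tabular}
\end{center}

\medskip

\noindent{\bf Reduction.} If $X$ is a Mukai manifold and $X\setminus D$ is biholomorphic to $\mC^n$, then $D\in|H|$.

\medskip

Indeed $D$ has pure codimension one, since its complement is Stein. The restriction $H^{2n-2}(X,\mZ)\to H^{2n-2}(D,\mZ)$ is bijective, so $D$ is irreducible and its class generates $\Pic X$. Hence in the negative statements of Theorem \ref{thm:main} only the assertion about homology cells needs a proof. Our basic tool for this is the following lemma.

\begin{lemma}\label{lem:gysin}
Let $X$ be smooth and projective of dimension $n$, let $H$ be ample and base point free, and let $D\in|H|$ have $\mQ$-acyclic complement. Set $Y=D\cap D'$ with $D'\in|H|$ general. Then for $n\leq j\leq 2n-2$ there is a surjection of mixed Hodge structures
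$$H^{j-2}(Y)(-1)\longrightarrow H^j(X).$$
\end{lemma}

\begin{proof}
By Poincar\'e duality $H^j_c(X\setminus D)=0$ for $j<2n$, so $H^j(X)\simeq H^j(D)$ for $j\leq2n-2$. The variety $D\setminus Y$ is affine of dimension $n-1$, so $H^j(D,D\setminus Y)\to H^j(D)$ is onto for $j\geq n$. Finally $D'$ is transversal to a Whitney stratification of $D$. Hence $Y$ has a tubular neighbourhood in $D$ \cite[I.1.11]{GM}, and the product with the Thom class of $D'$ identifies $H^{j-2}(Y)(-1)$ with $H^j(D,D\setminus Y)$.
\end{proof}

The singularities of $D$ are controlled by a classical argument, see \cite[\S7]{FL}. Let $\widehat X$ be the punctured cone over $(X,H)$.

\begin{lemma}\label{lem:tangent}
Suppose that $\widehat X$ is cut out, in a smooth variety $N$ with a $\mC^*$-action, by homogeneous functions $f_1,\dots,f_c$ of degrees $d_i\geq2$, with independent differentials along $\widehat X$. Let $D\in |H|$ be defined by a function $\ell$ of degree one on $N$. Then the form $d\ell$ on $N$ vanishes over every component of $\Sing D$ of positive dimension.
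\end{lemma}

\begin{proof}
Over such a component we have $d\ell=\sum c_i\,df_i$ for unique regular functions $c_i$. The function $c_i$ is homogeneous of degree $1-d_i<0$. It is thus a section of an antiample line bundle on a projective variety of positive dimension, and so it is zero.
\end{proof}

To recognize affine spaces we shall only need the following remark.

\begin{lemma}\label{lem:linear}
Let $U\subset\mA^a\times\mA^b$ be defined by $k$ equations which are affine linear on the fibres of the projection to $\mA^a$. If their linear parts are independent on every fibre, then $U\simeq\mA^{a+b-k}$.
\end{lemma}

\begin{proof}
The variety $U$ is a torsor under a vector bundle on $\mA^a$. The torsor is trivial since the base is affine, and the bundle is trivial by the Quillen--Suslin theorem \cite{Qu}.
\end{proof}

\section{Mukai manifolds of genus $g\leq5$ and $g\geq8$}

These cases are short, and they show the two methods in their simplest form.

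\medskip
\noindent{\bf Genus $2$, $3$, $4$, $5$}
\medskip

Here $X$ is a weighted complete intersection, and Lemma \ref{lem:tangent} applies with $N$ a punctured affine space and $\ell$ a linear form. So every $D\in|H|$ has isolated singularities, and $Y$ is a smooth weighted complete intersection of the same type and of dimension $n-2$.

Write $X_m$ for a smooth variety of this type and of dimension $m$, and $p_m$ for its middle primitive Betti number. The remaining cohomology is that of $\mP^m$, so
$$\chi(X_m)-\chi(X_{m-1})=1+(-1)^m(p_m+p_{m-1}).$$
The usual formula for the Euler characteristic gives the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$g$ & $2$ & $3$ & $4$ & $5$\\
\hline
\rule{0pt}{12pt}$p_m+p_{m-1}$ & $5^m$ & $3^{m+1}$ & $2^{m+3}-3$ & $2m^2+8m+7$\\
\hline
\end{tabular}
\end{center}
Each entry is strictly increasing in $m$, so $p_n>p_{n-2}$. Thus $b_n(X)>b_{n-2}(Y)$, and by Lemma \ref{lem:gysin} the variety $X\setminus D$ is not $\mQ$-acyclic.

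\medskip
\noindent{\bf Genus $8$}
\medskip

Let $\dim V=6$, and let $X\subset\Gr(2,V)$ be defined by $K\subset\Lambda^2V^*$ with $\dim K\leq3$. There is a $3$-dimensional $V_3\subset V$ which is isotropic for all forms in $K$. Indeed, three skew forms give a section of a bundle of rank $9$ on $\Gr(3,V)$, whose top Chern class is $\sigma_{2,1}^3=2$.

Choose a $4$-dimensional $V_4\supset V_3$, and consider the open cell of planes $P$ with $P\cap V_4=0$. Sending $P$ to its image $\overline P\subset V/V_3$ projects the cell onto $\mA^2$, and the fibre is an affine space under $\Hom(\overline P,V_3)$. As $V_3$ is isotropic, each $\omega\in K$ is affine linear on the fibres.

Suppose that the linear part of some $\omega\neq0$ vanishes on a fibre. Then $\omega(\overline P,V_3)=0$, so the pairing between $V/V_3$ and $V_3$ has rank at most one. Hence $V_3\cap\ker\omega$ contains a plane. This plane is a point of $X$ at which the hyperplane $\omega$ is tangent to $\Gr(2,V)$, against transversality. So Lemma \ref{lem:linear} applies, and $X$ meets the cell in an affine space.

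\medskip
\noindent{\bf Genus $9$, $10$}
\medskip

A homogeneous $X$ contains its open Schubert cell, so we only have to consider a smooth hyperplane section of $\LG(3,6)$. These sections form one orbit under the symplectic group \cite[\S2]{IR}. In suitable coordinates the symplectic form is $\sum\varphi_i\wedge\psi_i$ and the hyperplane is $\varphi_1\wedge\varphi_2\wedge\varphi_3+\psi_1\wedge\psi_2\wedge\psi_3$. The cell $\varphi_1\wedge\varphi_2\wedge\psi_3\neq0$ consists of the subspaces
$$(\psi_1,\psi_2,-\varphi_3)=(\varphi_1,\varphi_2,\psi_3)\,x$$
with $x$ a symmetric matrix. On this cell the equation of $X$ is $x_{33}=x_{11}x_{22}-x_{12}^2$, which defines $\mA^5$.

\section{Mukai manifolds of genus $6$}\label{sec:six}

Let $\dim V=5$ and $G=\Gr(2,V)$. A Gushel--Mukai manifold of dimension $n\geq4$ is of one of two kinds \cite[\S2.1]{DK}. An \emph{ordinary} one is a quadric section of a smooth linear section of $G$; here $n\leq5$. A \emph{special} one is a double cover $s^2=q$ of a smooth linear section $M$ of $G$, branched along an ordinary Gushel--Mukai manifold of dimension $n-1$; here $n\leq6$. By \cite[Proposition 3.1]{DK} we have
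\begin{equation}\label{eq:betti}
b_4=24,\ h^{3,1}=1\ \ (n=4),\qquad b_4=2,\ b_5=20\ \ (n=5),\qquad b_4=2\ \ (n=6).
\end{equation}
In this section $X$ is a Gushel--Mukai manifold, $D\in|H|$, and $Y=D\cap D'$ is as in Lemma \ref{lem:gysin}.

\begin{lemma}\label{lem:isolated}
If $n\geq5$ and $D$ has isolated singularities, then $X\setminus D$ is not $\mQ$-acyclic.
\end{lemma}

\begin{proof}
The variety $Y$ is smooth of dimension $n-2\geq3$, so $b_{2n-6}(Y)=b_2(Y)=1$ by the Lefschetz theorem. On the other hand $b_{2n-4}(X)=b_4(X)=2$. Now apply Lemma \ref{lem:gysin}.
\end{proof}

\subsection{The ordinary case}
We include the fourfolds, because they occur as branch divisors of special fivefolds.

\begin{prop}\label{prop:ordinary}
If $X$ is ordinary of dimension $4$ or $5$, then $X\setminus D$ is not $\mQ$-acyclic.
\end{prop}

\begin{proof}
Assume that it is.

\smallskip
\noindent\emph{Case $n=4$.} Since $\Pic X=\mZ H$, the divisor $D$ is integral. So $Y$ is an integral Gorenstein surface with trivial dualizing sheaf. Let $\wt Y$ be the minimal resolution of its normalization. Then $-K_{\wt Y}$ is effective. Hence either $h^{2,0}(\wt Y)=0$, or $K_{\wt Y}=0$ and $b_2(\wt Y)\leq22$.

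The weight two quotient of $H^2(Y)$ embeds in $H^2(\wt Y)$ \cite[8.2.5]{De}. By Lemma \ref{lem:gysin}, the Hodge structure $H^4(X)$ is then a subquotient of $H^2(\wt Y)(-1)$. Both alternatives contradict \eqref{eq:betti}.

\smallskip
\noindent\emph{Case $n=5$.} Now $X\subset G$ is given by a quadric $q$, and $D$ by a form $\ell\in\Lambda^2V^*$. If $\ell$ has rank $4$, its zero locus in $G$ is smooth. Then $D$ has isolated singularities by Lemma \ref{lem:tangent}, and Lemma \ref{lem:isolated} applies. So $\ell$ has rank $2$, with a $3$-dimensional kernel $V_3$. Its zero locus is the Schubert divisor $\Theta=\{P: P\cap V_3\neq0\}$, whose singular locus is the plane $\Pi=\Gr(2,V_3)$. We are going to show that $b_3(Y)\leq19$. As $b_5(X)=20$, this contradicts Lemma \ref{lem:gysin}.

Consider
$$\wt \Theta=\{([v],P)\in\mP(V_3)\times G: v\in P\}.$$
This is a $\mP^3$-bundle over $\mP(V_3)$. The projection $\sigma:\wt \Theta\to \Theta$ is an isomorphism outside $\Pi$ and a $\mP^1$-bundle over $\Pi$. Let $\wt D\subset\wt \Theta$ be the divisor $q=0$.

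We claim that $\dim\Sing\wt D\leq1$. By Lemma \ref{lem:tangent} there are finitely many singular points outside $\sigma^{-1}(\Pi)$. For $P\in\Pi$, the image of $d\sigma$ at $([v],P)$ is
$$\{\varphi\in\Hom(P,V/P):\varphi(v)\in V_3/P\}.$$
For two distinct points $[v]$ these images span $T_PG$. Since $X$ is smooth, $\wt D$ has at most one singular point over each $P\in\Pi$. A surface in $\Sing\wt D$ would therefore map homeomorphically onto $\Pi$, and would give a topological line subbundle of the tautological bundle on $\Pi$. This is impossible, because the Chern polynomial $1-h+h^2$ of that bundle does not factor over $\mZ$. The claim follows.

The general divisor $D'$ is given by a form $\omega$ of rank $4$ whose kernel is not in $V_3$. Its zero locus $T\subset\wt \Theta$ is the $\mP^2$-bundle over $\mP(V_3)$ attached to the bundle $\mathcal E\subset\Lambda^2V\otimes\cO$ with fibres $v\wedge v^{\perp}$, the orthogonal being taken for $\omega$. One has $c_1(\mathcal E)=-3$. By the claim and Bertini's theorem, $\wt Y=\wt D\cap T$ is a hypersurface of $T$ with isolated singularities.

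Let $Y_1\subset T$ be cut out by a general quadric. Quadrics generate $\Sym^2\mathcal E^*$, so $Y_1$ is a smooth conic bundle over $\mP^2$ with a smooth discriminant curve of degree $6$. Thus $\chi(Y_1)=6-18=-12$. The map $\sigma$ sends $T\setminus Y_1$ properly onto an affine fourfold, and its only fibres of positive dimension are projective lines over an affine curve. By the Leray spectral sequence, $T\setminus Y_1$ has no cohomology above degree $4$. By duality $H^j(T)\simeq H^j(Y_1)$ for $j\leq2$. Hence $b_1(Y_1)=0$, $b_2(Y_1)=2$ and $b_3(Y_1)=18$. The Milnor fibres of $\wt Y$ are $2$-connected, so the specialization map $H^3(\wt Y)\to H^3(Y_1)$ is injective, and $b_3(\wt Y)\leq18$.

Finally, $\wt Y\to Y$ is an isomorphism outside $B=Y\cap\Pi$. The set $B$ is a line, or consists of one or two points, and its preimage $\wt B$ is a $\mP^1$-bundle over it. So $b_2(\wt B)\leq2$. In the exact sequence
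$$H^2(\wt Y)\oplus H^2(B)\longrightarrow H^2(\wt B)\longrightarrow H^3(Y)\longrightarrow H^3(\wt Y)$$
the first map is nonzero on an ample class. We conclude that $b_3(Y)\leq 1+18$.
\end{proof}

\subsection{The special case}
Let $X$ be the double cover $s^2=q$ of $M$, with $n=5$ or $6$, and suppose that $X\setminus D$ is a homology cell. The equation of $D$ is $\ell=as+\ell_0$, where $a\in\mC$ and $\ell_0$ is a linear form on $M$.

If $a\neq0$, we apply Lemma \ref{lem:tangent} with $N=\widehat M\times\mC$. It shows that $D$ has isolated singularities, against Lemma \ref{lem:isolated}.

If $a=0$, the covering involution acts on $X\setminus D$. By Smith theory \cite[Ch.~III]{Bre}, its fixed locus has the mod $2$ homology of a point, hence it is $\mQ$-acyclic. But this locus is the complement of a hyperplane section in the branch divisor, against Proposition \ref{prop:ordinary}.

This completes the proof of Theorem \ref{thm:main}(1).

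\section{Mukai manifolds of genus $7$}

We first recall some facts on the spinor tenfold, for which we refer to \cite{Mu2} and \cite{Ku}. Let $E$ be a vector space of dimension $5$ with a volume form, so that $\Lambda^4E^*=E$ and $\Lambda^4E=E^*$. The variety $\Sigma\subset\mP(\mC\oplus\Lambda^2E^*\oplus E)$ consists of the points $(c,y,w)$ with
$$cw=\tfrac12\,y\wedge y,\qquad \iota_wy=0.$$
Let $S=\mC\oplus\Lambda^2E\oplus E^*$ be the space of linear forms, where $\kappa=(a,\beta,\eta)$ stands for $ac+\langle\beta,y\rangle+\eta(w)$. The dual variety $\Sigma^\vee\subset\mP(S)$ is given by
\begin{equation}\label{eq:pure}
a\eta=\tfrac12\,\beta\wedge\beta,\qquad \iota_\eta\beta=0,
\end{equation}
and a nonzero solution is called a \emph{pure spinor}. The varieties $\Sigma$ and $\Sigma^\vee$ are isomorphic and homogeneous under $\mathrm{Spin}(10)$. They have dimension $10$, degree $12$ and canonical bundle $\cO(-8)$. Their odd Betti numbers vanish, and the even ones are $1,1,1,2,2,2,2,2,1,1,1$.

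The pure spinor $p=(1,0,0)$ defines the section $c=0$ of $\Sigma$, whose singular locus is the $\mP^4$ of points $(0,0,w)$. The complement of this section is the open cell $\Lambda^2E^*\simeq\mA^{10}$, on which $\kappa/p$ is the polynomial
$$f_\kappa(y)=a+\langle\beta,y\rangle+\tfrac12\,\eta\wedge y\wedge y.$$

For $K\subset S$ let $X_K\subset\Sigma$ be its zero locus. Suppose that $k=\dim K\leq5$. A $\mP^4$ meets the intersection of any four hyperplanes, so $X_K$ is a transversal section if and only if $K$ contains no pure spinor. From now on $X=X_K$ is such a section, of dimension $n=10-k$, and $D=X_{K'}$, where $K'\supset K$ has dimension $k+1$. The set $\mP(K')\cap\Sigma^\vee$ is finite, since it does not meet the hyperplane $\mP(K)$.

\subsection{Homology cells}

\begin{prop}\label{prop:cell}
$X\setminus D$ is a homology cell if and only if the set $\mP(K')\cap\Sigma^\vee$ is one point.
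\end{prop}

\begin{proof}
Let $e$ be the Euler characteristic of the complement of a smooth hyperplane section in $\Sigma$. We have $\chi(\Sigma)=16$, and by the Lefschetz theorem the section has Euler characteristic $14-b_9$. So $e\geq2$.

For a subspace $M\subset S$, consider the pairs $(x,[\kappa])\in\Sigma\times\mP(M)$ with $\kappa(x)\neq0$. The first projection has image $\Sigma\setminus X_M$, and its nonempty fibres are affine spaces. The fibres of the second have Euler characteristic $1$ over $\Sigma^\vee$ and $e$ elsewhere. Hence
$$\chi(\Sigma\setminus X_M)=e\dim M-(e-1)\,\chi(\mP(M)\cap\Sigma^\vee).$$
If $\mP(K')\cap\Sigma^\vee$ has $m$ points, we get $\chi(X\setminus D)=e-(e-1)m$. This equals $1$ only for $m=1$.

Conversely, let $[p]$ be the only point of the intersection, and let $\kappa_1,\dots,\kappa_k$ be a basis of $K$. For $\lambda\in\mC^k$ the span of the $\kappa_i-\lambda_ip$ contains no pure spinor. These spaces thus define a smooth proper family $\mathcal X\to\mC^k$, which contains $D\times\mC^k$. The complement of $D\times\mC^k$ is the cell $\{p\neq0\}\simeq \mA^{10}$, with the map $F=(\kappa_1/p,\dots,\kappa_k/p)$. By the exact sequence of the pair, the sheaves $R^jF_!\mZ$ are locally constant, hence constant. The Leray spectral sequence gives
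$$H^j_c(X\setminus D,\mZ)\simeq H^{j+2k}_c(\mA^{10},\mZ),$$
and we conclude by Poincar\'e duality.
\end{proof}

\subsection{Elimination of variables}
Assume that $\mP(K')\cap\Sigma^\vee=\{[p]\}$ as a set. Let $T_p\subset S$ be the tangent space at $p$ to the cone over $\Sigma^\vee$, and put
$$r=\dim K/(K\cap T_p).$$
We may take $p=(1,0,0)$. Then $T_p=\{\eta=0\}$, and $r$ is the dimension of the image $\eta(K)$ of $K$ in $E^*$. For $0\neq\kappa=(a,\beta,\eta)\in K$, our assumption has two consequences.
\begin{enumerate}
\item[(A)] The polynomial $f_\kappa$ has no critical point. For if $y_0$ were one, then $\kappa-f_\kappa(y_0)p$ would be a pure spinor.
\item[(B)] If $\eta=0$, then $\beta\wedge\beta\neq0$. For otherwise $\kappa-ap$ would be a pure spinor.
\end{enumerate}

\begin{prop}\label{prop:elim}
If $r\leq3$, then $X\setminus D\simeq\mA^n$.
\end{prop}

\begin{proof}
Write $E^*=R\oplus\langle\epsilon_1,\epsilon_2\rangle$ with $\dim R=3$ and $\eta(K)\subset R$. Set
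$$y=z+u\wedge\epsilon_1+v\wedge\epsilon_2+t\,\epsilon_1\wedge\epsilon_2,\qquad z\in\Lambda^2R,\quad u,v\in R,\quad t\in\mC.$$
Identifying $\Lambda^3R$ with $\mC$, we have
$$f_\kappa=\eta\wedge(tz-u\wedge v)+(\text{an affine linear function of }z,u,v,t).$$

\smallskip
\noindent\emph{Claim.} Let $R_2\subset R$ be a plane, and let $I$ be the subspace $\{t=0,\ u,v\in R_2\}$. If $0\neq\kappa\in K$ and $\eta\in R_2$, then $f_\kappa$ is affine linear and nonconstant on every coset of $I$.

\smallskip
It is affine linear because $\Lambda^3R_2=0$. Suppose that it is constant on a coset. If $\eta=0$, then $\beta\in\Lambda^2(R_2^\perp)$, and since $\dim R_2^\perp=3$ this contradicts (B). Let $\eta\neq0$, and choose $\rho\in R\setminus R_2$. At the points of the coset, the derivatives of $f_\kappa$ along $I$ vanish. Up to signs and additive constants, the three remaining derivatives are
$$\eta\wedge z,\qquad\eta\wedge\rho\wedge v,\qquad\eta\wedge u\wedge\rho.$$
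Moving $z$, $v$ and $u$ inside the coset we can make all three vanish, against (A). This proves the claim.

\smallskip
\noindent\emph{Case $r\leq2$.} Take $R_2\supset\eta(K)$. By the claim, Lemma \ref{lem:linear} applies to the projection along $I$.

\smallskip
\noindent\emph{Case $r=3$.} Let $K_0=K\cap T_p$, so that $K/K_0=R$. For $\zeta\in\Lambda^2R$, the derivative $\partial_\zeta f_\kappa$ is a polynomial in $t$ alone, and it is constant if $\kappa\in K_0$. Let $W\subset\Lambda^2R$ be the space of those $\zeta$ such that $\partial_\zeta f_\kappa=0$ for all $\kappa\in K_0$. We obtain a map of $\mC[t]$-modules
$$\mu:W[t]\longrightarrow R^*[t],\qquad \mu(\zeta)(\kappa)=\partial_\zeta f_\kappa.$$

Let us show that $\mu$ does not vanish at any $t_0\in\mC$. Suppose that it does. Then at $t=t_0$ the part of any $f_\kappa$ which is linear in $z$ vanishes on $W$, so it agrees with that of an element of $K_0$. Hence $K_0$ has a complement $K_1\subset K$ whose polynomials, at $t=t_0$, have the form
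$$-\eta\wedge u\wedge v+\varphi_\kappa(u)+\psi_\kappa(v)+\text{constant},\qquad\varphi_\kappa,\psi_\kappa\in R^*.$$
The quadratic forms $\varphi_\kappa(\eta)$ and $\psi_\kappa(\eta)$ on the $3$-dimensional space $K_1$ have a common zero $\kappa\neq0$. For this $\kappa$ we have $\eta\neq0$, and we can choose $v$ and $u$ so that the derivatives in $u$ and in $v$ vanish. The derivatives in $z$ vanish at $t=t_0$. The derivative in $t$ is $\eta\wedge z$ plus a constant, and it vanishes for a suitable $z$. This contradicts (A).

By the Smith normal form, there is then $\zeta\in W[t]$ such that $\mu(\zeta)$ vanishes nowhere. In particular $\zeta$ vanishes nowhere, and $R_2(t)=\ker\mu(\zeta)$ is a direct summand of $R[t]$ of rank two. We change bases over $\mC[t]$ as follows.
\begin{enumerate}
\item On $\Lambda^2R$ we take coordinates $z_1,z_2,z_3$ with $\partial/\partial z_3=\partial_\zeta$.
\item On $R$ we take coordinates such that $R_2(t)$ is defined by the third one.
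\item We replace the equations by a basis $f_1,\dots,f_k$ of $K[t]$ with $\partial_\zeta f_i=0$ for $i<k$ and $\partial_\zeta f_k=1$.
\end{enumerate}
The equation $f_k=0$ eliminates $z_3$, which does not occur in the other equations. For each value of $t$, the remaining equations come from independent elements of $K$ with $\eta\in R_2(t)$. By the claim, they are affine linear in $z_1,z_2,u_1,u_2,v_1,v_2$, with independent linear parts at every value of $(t,u_3,v_3)$. We conclude by Lemma \ref{lem:linear}.
\end{proof}

\subsection{The case $n\geq6$}
Let $k\leq4$. We must find a pure spinor $p$ such that Proposition \ref{prop:elim} applies to $K'=K+\mC p$.

This time we choose the coordinates so that $o=(1,0,0)$ is a general point of $X$. The elements of $K$ are then of the form $(0,\beta,\eta)$. By transversality at $o$, the map $\kappa\mapsto\beta$ identifies $K$ with a subspace $\overline K\subset\Lambda^2E$. The scheme of lines of $X$ through $o$ is
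$$C=\Gr(2,E^*)\cap\mP(\overline K^\perp).$$
All lines through a general point are free \cite[II.3]{Ko}, so $C$ is smooth of dimension $6-k$.

Suppose that $\overline K$ contains a nonzero decomposable vector $\beta$, and let $L\subset E$ be the plane with $\Lambda^2L=\mC\beta$. The hyperplane section of $\Gr(2,E^*)$ defined by $\beta$ is singular along $\mP(\Lambda^2(E/L)^*)$. The scheme $C$ must avoid this plane, so $\overline K\to\Lambda^2(E/L)$ is onto. Therefore $k=4$ and $\overline K\cap(L\wedge E)=\mC\beta$. This says that $L$ is an isolated point of $\mP(\overline K)\cap\Gr(2,E)$. So there are finitely many such planes $L$, and none if $k\leq3$.

For each of them, the corresponding element $(0,\beta,\eta)$ of $K$ is not pure, so $\eta|_L\neq0$. Let $m_L$ span the kernel of $\eta|_L$. Take a nonzero $h\in E^*$ with $h(m_L)\neq0$ for all $L$, and let $p=(0,0,h)$. By \eqref{eq:pure}, if $(0,\beta,\eta+\lambda h)\in K+\mC p$ is pure and $\beta\neq0$, then $\beta$ belongs to one of the planes $L$ and $(\eta+\lambda h)|_L=0$. Evaluating at $m_L$ gives $\lambda=0$, which is impossible. So $[p]$ is the only point of $\mP(K+\mC p)\cap\Sigma^\vee$. If $k\leq3$, then $r\leq3$ and we are done.

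If $k=4$, then $C$ is an irreducible surface of degree $5$. The points $N\in C$ with $N\subset m_L^\perp$ form a linear section of the quadric $\Gr(2,m_L^\perp)$, so they are a proper closed subset of $C$. We can therefore choose our $h$ inside some $N\in C$. By \eqref{eq:pure} we have $T_p=\{a=0,\ \iota_h\beta=0\}$, so $r=\dim\iota_h\overline K$. As $\overline K$ vanishes on $\Lambda^2N$, the space $\iota_h\overline K$ lies in $N^\perp$, and $r\leq3$.

This completes the proof of Theorem \ref{thm:main}(2).

\subsection{The case $n=5$}

\begin{proof}[Proof of Theorem \ref{thm:five}]
The first assertion is Proposition \ref{prop:cell}. Suppose that the intersection is the single point $p=(1,0,0)$. It has length $12$, so it is not transversal and $r\leq4$. A point of $D$ is singular exactly when some hyperplane of $K'$ is tangent to $\Sigma$ there, and this hyperplane can only be $p$. Hence $\Sing D$ is the set of points $(0,0,w)$ with $w\in\eta(K)^\perp$, a linear space of dimension $4-r$. Now use Proposition \ref{prop:elim}.
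\end{proof}

It remains to prove Theorem \ref{thm:main}(3).

\subsubsection*{A fivefold containing $\mA^5$}
Take a basis $e_0,\dots,e_4$ of $E$, and let $K$ be spanned by
\begin{equation}\label{eq:example}
y_{03}-y_{12},\qquad y_{04}-y_{13},\qquad y_{14}-y_{23},\qquad y_{24}-w_4,\qquad y_{34}-w_3.
\end{equation}
Suppose that the combination with coefficients $\lambda_1,\dots,\lambda_5$ satisfies \eqref{eq:pure}. The coefficient of $e_4$ in $\iota_\eta\beta$ is $\pm\lambda_5^2$, so $\lambda_5=0$. The coefficient of $e_2$ is then $\pm\lambda_4^2$, so $\lambda_4=0$. Three of the Pfaffians of $\beta$ are now $\lambda_1^2$, $\lambda_3^2$ and $\lambda_1\lambda_3+\lambda_2^2$, up to sign. So all the $\lambda_i$ vanish, and $X_K$ is a smooth fivefold.

On the cell $c=1$ we have
$$w_4=\pm(y_{01}y_{23}-y_{02}y_{13}+y_{03}y_{12}),\qquad w_3=\pm(y_{01}y_{24}-y_{02}y_{14}+y_{04}y_{12}).$$
The equations \eqref{eq:example} eliminate in turn $y_{03},y_{04},y_{14},y_{24},y_{34}$. Hence $X_K$ meets the cell in $\mA^5$.

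\subsubsection*{The general fivefold}
We use the deformation theory of isolated complete intersection singularities \cite[Ch.~6]{Lo}. A deformation over a smooth base is versal if its Kodaira--Spencer map is onto. It is then the product of the miniversal deformation with a smooth germ.

\begin{lemma}\label{lem:versal}
Let $K'\in\Gr(6,S)$ be such that the scheme $Z=\mP(K')\cap\Sigma^\vee$ is finite. Then the linear sections of $\Sigma^\vee$ parametrized by a neighbourhood of $K'$ form a versal deformation of $Z$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_{10}\in S^*$ be equations of $K'$, and let $A\subset S^*$ be a complement of their span. The $g_i$ form a regular sequence on $\Sigma^\vee$. For a vector bundle $\mathcal F$ on $\Sigma^\vee$, the Koszul complex gives
\begin{equation}\label{eq:koszul}
h^0(\mathcal I_Z\otimes\mathcal F)\leq\sum_{j=1}^{10}\binom{10}{j}\,h^{j-1}(\mathcal F(-j)).
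\end{equation}
For $\mathcal F=\cO(1)$ the right side is $10$, by Kodaira vanishing. So the $6$-dimensional space $A$ embeds in the $12$-dimensional space $H^0(\cO_Z(1))$. By adjunction $\omega_Z=\cO_Z(2)$, so the residue is a perfect pairing on $H^0(\cO_Z(1))$. By the global residue theorem $A$ is isotropic. Hence $A$ is its own orthogonal.

Next take $\mathcal F=\Omega(2)$, where $\Omega$ is the cotangent bundle of $\Sigma^\vee$. We have $h^0(\Omega(1))=0$ by Bott's theorem \cite{Bo}, and $h^1(\Omega)=1$. The terms with $3\leq j\leq9$ vanish by the Akizuki--Nakano theorem. The term with $j=10$ is $h^9(\Omega(-8))=h^1(T_{\Sigma^\vee})$, which is zero by \cite{Bo}. So the right side of \eqref{eq:koszul} is $45$. The map
$$\Lambda^2S^*\longrightarrow H^0(\Omega(2)),\qquad a\wedge g\longmapsto a\,dg-g\,da,$$
is injective, since it is nonzero and $\Lambda^2S^*$ is an irreducible $\mathrm{Spin}(10)$-module. It sends the $45$-dimensional space $\Lambda^2\langle g_1,\dots,g_{10}\rangle$ into $H^0(\mathcal I_Z\otimes\Omega(2))$. Therefore no other element of $\Lambda^2S^*$ gives a section vanishing on $Z$.

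The space of first order deformations of $Z$ is the cokernel of
$$(dg_i):H^0(T_{\Sigma^\vee}|_Z)\longrightarrow H^0(\cO_Z(1))^{10},$$
and the image of the Kodaira--Spencer map is the image of $A^{10}$. Consider a linear form on $H^0(\cO_Z(1))^{10}$ which kills $A^{10}$ and the image of $(dg_i)$. By the first condition, it is the residue pairing with some $(a_i)\in A^{10}$. By the second, $\sum a_i\,dg_i=0$ in $\Omega(2)|_Z$. So the section given by $\sum a_i\wedge g_i$ vanishes on $Z$, and by the previous paragraph all the $a_i$ are zero.
\end{proof}

\begin{prop}\label{prop:codim}
The set of $K'\in\Gr(6,S)$ such that $\mP(K')\cap\Sigma^\vee$ is supported at one point has codimension at least $11$.
\end{prop}

\begin{proof}
We divide this set according to the embedding dimension $d$ of the scheme $Z=\mP(K')\cap\Sigma^\vee$, which is a local complete intersection of length $12$. By Lemma \ref{lem:versal}, the codimension of each piece at $K'$ can be computed in any versal deformation of $Z$.

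If $d\leq2$, we use the Hilbert scheme of $12$ points in $\mC^2$, which is smooth of dimension $24$. By Brian\c con's theorem \cite{Br}, the subschemes supported at a given point form a variety of dimension $11$. So the subschemes with one point of support have codimension $24-13=11$.

If $d\geq3$, we use the zero schemes near the origin of the polynomial maps $\mC^d\to\mC^d$ of large bounded degree. The maps having a zero at which the differential vanishes have codimension at least $d^2$. This suffices for $d\geq4$.

Let $d=3$, and consider the maps with no constant or linear terms. The length at the origin is $8$, unless the three quadratic parts have a common zero in $\mP^2$. The latter condition defines an irreducible hypersurface, which contains
$$(x_1x_3-x_2^2,\quad x_2x_3-x_1^2,\quad x_1x_2+x_3^3).$$
Here the first two equations define four lines, on which the third vanishes to orders $3,2,2,2$. So the length is $9$. By semicontinuity, length $12$ imposes at least two conditions, and the codimension is at least $9+2$.
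\end{proof}

Since $\dim\Gr(6,S)=60$, the spaces $K'$ of Proposition \ref{prop:codim} form a set of dimension at most $49$. Their hyperplanes form a set of dimension at most $54$, while $\dim\Gr(5,S)=55$. So a general $K$ is contained in no such $K'$, and by Proposition \ref{prop:cell} no $X_K\setminus D$ is a homology cell. This completes the proof of Theorem \ref{thm:main}.

\end{document}
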